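# Vibration and Flip-Flop Rate of the Dimer on Si(001) Surface under STM Current to All Orders in the Electron–Vibration Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

The symmetric STM images of Si(001) at low temperatures have been attributed to heating of the dimer vibration by the current. That theory assigns an effective temperature to the vibration and is of lowest order in a coupling estimated to be 0.6. We solve the model to all orders in the coupling, for constant level widths and large bias. For a slow vibration, the stationary state is a mixture of thermal states with an explicit law, and we obtain two-sided bounds on the flip-flop rate. No cooling process can lower this rate below its zero-temperature value by more than the factor $4^{I_{\rm t}\tau_0/e}$, where $I_{\rm t}$ is the current and $\tau_0$ the vibrational lifetime. The factor is independent of the coupling and the barrier, and it is optimal. It equals 32 at 50 pA and 8 ns, where the effective temperature suggests many orders of magnitude. For an arbitrary band we give the weak-coupling rate in closed form and a unitarity limit on cooling by thermal holes. These results confine the heating explanation of the symmetric–asymmetric crossover to a narrow range of couplings.

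**KEYWORDS**: Si(001), STM, dimer vibration, flip-flop rate, effective temperature, ladder climbing

## 1. Introduction

The Si(001) surface consists of buckled dimers which order into the c(4×2) structure on cooling. Scanning tunneling microscopy (STM) shows a dimer as symmetric when it flips rapidly between its two orientations, and as asymmetric when this motion stops.$^{1)}$ Symmetric images nevertheless return at the lowest temperatures. They were seen at 5 K and 50 pA on a surface which appears buckled at 63 K,$^{2)}$ and also at 20 K and 300 pA.$^{3)}$ Surface charging,$^{4)}$ bulk states$^{5)}$ and tunneling of the dimer$^{6)}$ have been proposed as causes.

Kawai and Narikiyo$^{7)}$ (KN) attributed the effect to heating of the rocking mode. They adapted the theory of stepwise ladder climbing on metals,$^{8)}$ in which an electron exchanges at most one quantum. The vibration then has a Boltzmann distribution with an effective temperature $T_{\rm ef}$. They found $T_{\rm ef}\approx250$ K at 50 pA below 20 K, and a fall to the substrate temperature $T$ once thermal holes in the $\pi$-band damp the mode. Their expansion parameter, however, is $W\approx0.6$, and they did not calculate the flip-flop rate.

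A single electron can also excite many quanta.$^{9)}$ KN later treated this coherent process in lowest order for Ge(001), as an alternative to the stepwise one.$^{10)}$ The scattering of one electron by a wide-band resonance is known to all orders,$^{11,12)}$ and power laws for reaction yields have been derived from repeated scattering.$^{13)}$ Non-thermal vibrational distributions have been found from rate equations for narrow levels.$^{14,15)}$ Related stationary states are known for classical oscillators under shot noise$^{16)}$ and for a bosonic mode under random thermal collisions, where mixtures of thermal states also occur.$^{17)}$ We know of no closed-form solution for the STM-driven vibration which includes both kinds of climbing to all orders, nor of a coupling-independent limit on what cooling can do to the reaction rate.

In the present study we obtain both. The stationary state is given by eqs. (6) and (9), and the limit on cooling by eq. (16). Equations (19)–(22) do not assume a particular band shape.

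## 2. Model

We use the Hamiltonian of KN, written in terms of holes:

$$H=H_{\rm e}+\hbar\omega\,b^\dagger b-\delta\varepsilon\,(b+b^\dagger)\,h .\tag{1}$$

Here $b$ is the rocking mode, and $h$ counts the holes in the dimer orbital $|a\rangle$ under the tip. The term $H_{\rm e}$ connects $|a\rangle$ to the filled $\pi$-band and to the tip, with half-widths $\Delta_{\rm s}\gg\Delta_{\rm t}$. We write

$$W=(\delta\varepsilon/\Delta_{\rm s})^2,\qquad \kappa=2\Delta_{\rm s}/\hbar,\qquad \nu=I_{\rm t}/e .$$

Damping causes the transitions $n\to n-1$ at rate $\gamma(N_T+1)n$ and $n\to n+1$ at rate $\gamma N_T(n+1)$, where $N_T=(e^{\beta\hbar\omega}-1)^{-1}$. In KN, $\gamma$ is the sum of the phonon rate $\tau_0^{-1}$ and an inner-band rate due to thermal holes, which vanishes at $T=0$. We leave $\gamma$ arbitrary and define

$$m=\nu/\gamma,\qquad m_0=I_{\rm t}\tau_0/e .$$

Three conditions will be used.

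- **(A)** The widths are constant and the bias window covers the resonance (wide-band, large-bias limit).
- **(B)** Holes and damping events are rare: $\nu,\gamma\ll\omega,\kappa$.
- **(C)** The vibration is slow: $\hbar\omega\ll\Delta_{\rm s}$.

Condition (B) is assumed throughout. Condition (C) enters at eq. (8), and (A) is dropped at eq. (17).

**Effect of one hole.** Under (A) the memory kernels of both reservoirs are delta functions in time.$^{11,18)}$ The tip therefore creates holes in $|a\rangle$ suddenly, at Poisson times with rate $\nu=4\Delta_{\rm t}/\hbar$. By (B) we can treat the holes one at a time.

Let $H_0$ and $H_1$ be the vibrational Hamiltonians for $h=0$ and $h=1$. While the hole is in $|a\rangle$, the vibrational amplitude evolves with $H_1-i\Delta_{\rm s}$. Amplitudes emitted into a flat band at different times are orthogonal. Hence, in the interaction picture, the hole changes the vibrational density matrix by

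$$\rho\to\int_0^\infty dt\,\kappa e^{-\kappa t}\,U(t)\rho\,U(t)^\dagger,\qquad U(t)=e^{iH_0t/\hbar}e^{-iH_1t/\hbar}.\tag{2}$$

This is the lifetime average familiar from desorption theory.$^{19)}$ Up to a phase, $U(t)$ is the displacement $\exp(\alpha b^\dagger-\alpha^*b)$, with

$$|\alpha|=\frac{2|\delta\varepsilon|}{\hbar\omega}\,\Bigl|\sin\frac{\omega t}{2}\Bigr|.\tag{3}$$

The phase of $\alpha$ is uniformly random because $\nu\ll\omega$, so $\rho$ stays diagonal in $n$.

The function $f_j=\sin^{2j}(\omega t/2)$ satisfies $f_j''=\tfrac14\omega^2[2j(2j-1)f_{j-1}-4j^2f_j]$. For $j\ge1$, two integrations by parts give $\langle f_j''\rangle=\kappa^2\langle f_j\rangle$. Solving the resulting recursion, we find

$$c_j\equiv\frac{\langle|\alpha|^{2j}\rangle}{(j!)^2}=\binom{2j}{j}\prod_{i=1}^{j}\frac{\delta\varepsilon^2}{4\Delta_{\rm s}^2+i^2\hbar^2\omega^2}.\tag{4}$$

**Stationary state.** The probabilities $P_n$ are determined by the characteristic function

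$$\chi(p)={\rm Tr}\,\rho\,e^{\xi b^\dagger}e^{-\xi^*b}=\sum_j\frac{(-p)^j}{(j!)^2}\langle b^{\dagger j}b^j\rangle,\qquad p=|\xi|^2 .$$

A thermal state of mean occupation $N$ has $\chi=e^{-Np}$. A displacement with random phase multiplies $\chi$ by $J_0(2\sqrt p\,|\alpha|)$. One hole therefore multiplies it by $\varphi(p)=\sum_{j\ge0}c_j(-p)^j$, and the master equation is

$$\partial_t\chi=-\gamma p\,\partial_p\chi-\gamma N_Tp\,\chi+\nu[\varphi(p)-1]\chi .\tag{5}$$

Its stationary solution is

$$\chi_\infty(p)=\exp\Bigl[-N_Tp-m\int_0^p\frac{1-\varphi(p')}{p'}dp'\Bigr]=\exp\Bigl[-N_Tp+m\sum_{j\ge1}\frac{c_j(-p)^j}{j}\Bigr].\tag{6}$$

The general solution is $\chi_\infty(p)\,\chi(pe^{-\gamma t},0)/\chi_\infty(pe^{-\gamma t})$, so every initial state tends to eq. (6). This result holds for any $W$ and any ratio $\hbar\omega/\Delta_{\rm s}$. In particular,

$$\langle n\rangle=N_T+mc_1,\qquad \langle n(n-1)\rangle=2\langle n\rangle^2+2mc_2 .\tag{7}$$

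The last term would vanish for a Boltzmann distribution.

We now impose (C). Let $X_a$ be a gamma variable with density $x^{a-1}e^{-x}/\Gamma(a)$, and $Z_{b,c}$ an independent beta variable with density proportional to $z^{b-1}(1-z)^{c-1}$. Their $j$th moments are $(a)_j$ and $(b)_j/(b+c)_j$, where $(a)_j=a(a+1)\cdots(a+j-1)$.

Equation (3) becomes $|\alpha|=\sqrt W\,\kappa t/2$, and the Laplace transform of $J_0$ gives

$$\varphi(p)=(1+Wp)^{-1/2}=\langle e^{-up}\rangle,\qquad u=WX_{1/2}.\tag{8}$$

The equation $\partial_u\chi=-p\chi$ describes the ladder with rates $n+1$ upward and $n$ downward. Thus **one hole acts exactly as the stepwise ladder run for the random time $u$**. The lowest-order theory keeps only the term linear in $u$.

With $v=\sqrt{1+Wp'}$, the integrand in eq. (6) becomes $2\,dv/(1+v)$. Therefore

$$\chi_\infty(p)=e^{-N_Tp}\Bigl[\frac{2}{1+\sqrt{1+Wp}}\Bigr]^{2m}.$$

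We use two standard formulas for the hypergeometric function:$^{20)}$

$$\Bigl[\frac2{1+\sqrt{1+x}}\Bigr]^{2m}=F(m,m+\tfrac12;2m+1;-x)=\sqrt{1+x}\;F(m+\tfrac12,m+1;2m+1;-x),$$

$$F(a,b;b+c;-x)=\langle(1+xZ_{b,c})^{-a}\rangle=\langle e^{-xX_aZ_{b,c}}\rangle .$$

They give $\chi_\infty=\langle e^{-Np}\rangle$ for a random $N$, and hence

$$\boxed{P_n=\Bigl\langle\frac{N^n}{(1+N)^{n+1}}\Bigr\rangle,\qquad N=N_T+W\,X_m\,Z_{m+1/2,\,m+1/2}.}\tag{9}$$

The single effective temperature is replaced by a known distribution of temperatures. The gamma–beta identity behind eq. (9) also appears in the theory of Dirichlet means.$^{21)}$

Just after a hole has passed, the characteristic function is $\chi_\infty\varphi$. For $N_T=0$ this is again a thermal mixture, with occupation

$$S=W\,X_{m+1/2}\,Z_{m+1,\,m}.\tag{10}$$

**Flip-flop rate.** We adopt the usual truncated-oscillator criterion:$^{8)}$ the dimer flips when $n$ first reaches or exceeds a level $L$ at the top of the barrier. The rate $k$ is the inverse of the mean time needed for this, starting from $n=0$.

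Let $K_l$ be the probability that one hole takes level $l$ to a level $\ge L$. A thermal state of occupation $x$ has weight $q(x)=[x/(1+x)]^L$ on those levels. The single-hole yield from the ground state is therefore

$$Y=K_0=\langle q(u)\rangle=W^L(\tfrac12)_L\,\bigl\langle(1+WX_{L+1/2})^{-L}\bigr\rangle .\tag{11}$$

The last form follows because weighting the density of $X_a$ by $x^L$ turns it into that of $X_{a+L}$.

The ladder moves in unit steps. If two copies move independently until they meet, and together afterwards, they never cross. By eq. (8), $K_l$ is thus nondecreasing in $l$. Each hole then causes a flip with probability at least $Y$, whatever the previous history, and

$$k\ge\nu Y .\tag{12}$$

The damping has not been used here. Equation (12) holds at every temperature and for arbitrary additional transitions between the arrivals of holes, including inner-band transitions of any order.

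For an upper bound, take linear damping with $N_T=0$. Consider a copy of the process which is put back to $n=0$ after each flip, and let $P'_l$ be its stationary distribution. Its flips form a renewal sequence and occur only when a hole arrives, so $k=\nu\sum_lP'_lK_l$.

Couple this copy to the unrestricted process as above, with the same arrival times and the same values of $u$. Putting it back can only lower it, so it never lies above the unrestricted process. Since $K_l$ is nondecreasing,

$$k\le\nu\sum_lP_lK_l=\nu\langle q(S)\rangle .\tag{13}$$

Weighting both factors in eq. (10) by their $L$th powers gives

$$\langle q(S)\rangle=W^L\frac{(m+\frac12)_L(m+1)_L}{(2m+1)_L}\Bigl\langle\bigl(1+WX_{L+m+1/2}Z_{L+m+1,\,m}\bigr)^{-L}\Bigr\rangle .$$

In eq. (11), $X_{L+1/2}$ has the same law as $X_{L+m+1/2}Z_{L+1/2,\,m}$. Moreover, $Z_{b,m}$ increases stochastically with $b$, because it has the law of $X_b/(X_b+X'_m)$ with independent gamma variables. The average in the last display is therefore no larger than the average in eq. (11). For every $W$ we obtain

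$$\nu Y\le k\le C_L(m)\,\nu Y\qquad(N_T=0),\tag{14}$$

$$C_L(m)=\prod_{i=0}^{L-1}\frac{(m+\frac12+i)(m+1+i)}{(\frac12+i)(2m+1+i)} .\tag{15}$$

In each factor, the numerator exceeds the denominator by $m(m+\frac12)$. Hence $C_L$ increases with $L$ to the limit

$$\frac{\Gamma(\frac12)\Gamma(2m+1)}{\Gamma(m+\frac12)\Gamma(m+1)}=4^m,$$

where the duplication formula has been used.

Let $k_0$ be the rate at $T=0$, where $m=m_0$. Let $k$ be the rate at the same current, at any temperature and with any additional cooling. Equations (12) and (14) give the main result,

$$\boxed{\frac{k_0}{k}\le C_L(m_0)<4^{\,I_{\rm t}\tau_0/e}.}\tag{16}$$

We show after eq. (19) that the last constant is optimal.

**Arbitrary band at weak coupling.** We now drop (A) and (C). The band shape and the bias are arbitrary, provided that the Green function $G(\varepsilon)$ of $|a\rangle$ is bounded and that a hole can excite $L$ quanta.

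The lowest-order amplitude for $l\to l+j$ contains $j$ vertices and $j+1$ Green functions. The rate is $\nu c_j(l+j)!/l!$, with

$$c_j=\delta\varepsilon^{2j}\,\frac{\int d\varepsilon\,\Delta_{\rm t}(\varepsilon)\Delta_{\rm s}(\varepsilon+j\hbar\omega)\prod_{i=0}^j|G(\varepsilon+i\hbar\omega)|^2}{\int d\varepsilon\,\Delta_{\rm t}(\varepsilon)\Delta_{\rm s}(\varepsilon)|G(\varepsilon)|^2}.\tag{17}$$

The integrals run over the bias window. For $l=0$ this is the known coherent rate,$^{9,10)}$ and under (A) it reduces to eq. (4).

Let $W\to0$ at fixed $L$ and $m$, with $N_T=O(W)$. In the process which is put back after each flip, balance the flux across the cut between $n-1$ and $n$. The downward flux is at least $\gamma nP'_n$, and an upward jump by $j$ has a rate $O(W^j)$. Induction gives $P'_n=O(W^n)$.

At this order the only downward flux is the damping step from $n$, and the only upward flux consists of jumps ending at $n$. Thus

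$$nP'_n=\sum_{j=1}^n(mc_j+N_T\delta_{j1})\frac{n!}{(n-j)!}P'_{n-j},\qquad P'_0=1 .\tag{18}$$

For $n=L$, the right-hand side is $k/\gamma$. Equation (18) says that the logarithmic derivative of $\sum_nP'_nx^n/n!$ is $N_T+m\sum_jc_jx^{j-1}$. Writing $[x^L]$ for the coefficient of $x^L$, we obtain

$$k=\gamma L\cdot L!\,[x^L]\exp\Bigl(N_Tx+m\sum_{j\ge1}\frac{c_jx^j}{j}\Bigr)\,[1+O(W)] .\tag{19}$$

At $N_T=0$, the term in $m^r$ describes a flip caused by $r$ holes. The term $r=1$ is the coherent law $\nu Y$, with $Y=L!\,c_L$. The term $r=L$ is the stepwise law, proportional to $I_{\rm t}^L$. Equation (19) supplies all the terms between them.

Under (A) and (C), and at $N_T=0$, the exponential is $F(m,m+\frac12;2m+1;Wx)$. Then

$$\lim_{W\to0}\frac{k_0}{\nu Y}=\frac{L}{L+m_0}\,C_L(m_0),$$

which tends to $4^{m_0}$ as $L\to\infty$. On the other hand, eq. (14) shows that strong additional damping at $N_T=0$ brings $k$ down to $\nu Y$, since $C_L(0)=1$. No smaller constant can therefore replace $4^{m_0}$ in eq. (16).

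For a general band and a slow vibration, eq. (17) becomes $c_j=\langle w^j\rangle$. Here $w=\delta\varepsilon^2|G|^2$, and the average has weight $\Delta_{\rm t}\Delta_{\rm s}|G|^2$. Hölder's inequality gives $c_{j_1}\cdots c_{j_r}\le c_L$ whenever $j_1+\dots+j_r=L$. At $N_T=0$, the coefficient in eq. (19) is thus at most $c_L[x^L](1-x)^{-m}$.

Equation (12) remains valid for small $W$, because $K_l$ is of order $W^{L-l}$. To leading order, for any band and any cooling,

$$\frac{k_0}{k}\le\frac{(m_0+1)_{L-1}}{(L-1)!}.\tag{20}$$

The bound is attained for a semi-elliptic band centred on the orbital, where $|G|$ is constant.

**Inner-band transitions.** We finally bound the cooling by thermal holes, for any coupling and any band edge. We assume that these holes are dilute and are not trapped.

The interaction acts only on $|a\rangle$. The amplitude between band states thus factorizes as $\langle\alpha'|a\rangle\,t_{n'n}\langle a|\alpha\rangle$, and there is one scattering channel for each $n$ and spin. With the projected density of states $\rho_{\rm s}$, the unitary scattering matrix is

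$$\mathcal S_{n'n}=\delta_{n'n}-2\pi i\sqrt{\rho_{\rm s}(\varepsilon')\rho_{\rm s}(\varepsilon)}\;t_{n'n}.$$

The rate of $n\to n'\ne n$, summed over spin, is $(\pi\hbar)^{-1}\int d\varepsilon\,f(\varepsilon)|\mathcal S_{n'n}|^2$, where $f$ is the hole occupation. As in the Landauer argument, unitarity limits the total rate out of any level to the incident flux,

$$\Phi(T)=\frac{k_{\rm B}T}{\pi\hbar}\ln\bigl(1+e^{-\beta E_A}\bigr).\tag{21}$$

Here $E_A$ is the distance from the top of the $\pi$-band to the Fermi level.

A collision removes at most $n$ quanta. With the heating rate $\nu c_1$ of eq. (5), we have $d\langle n\rangle/dt\ge\nu c_1-\langle n\rangle/\tau_0-\Phi\langle n\rangle$. In the stationary state,

$$\langle n\rangle_T\ge\frac{\langle n\rangle_{T=0}}{1+\Phi(T)\tau_0}.\tag{22}$$

## 3. Results and Discussions

We take the parameters of KN: $\hbar\omega=20$ meV, $\Delta_{\rm s}=250$ meV and $\tau_0=8$ ns. All numbers below are direct evaluations of the formulas above. At 50 pA, $\nu=3.1\times10^8\,{\rm s}^{-1}$ and $m_0=2.5$. Condition (B) is well satisfied, since $\omega=3\times10^{13}\,{\rm s}^{-1}$. Estimates of the barrier range from about 150 meV to 255 meV,$^{6)}$ which correspond to $L=8$ and $L=13$.

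**Effective temperature.** The mean energy is close to that of the lowest-order theory. For $W=0.6$ and $T=0$, eq. (7) gives $\langle n\rangle=0.75$, or $T_{\rm ef}\approx270$ K, compared with 250 K in KN.

The mean does not determine the population at the barrier, however. Put $\mu_j=\langle N^j\rangle$. Equation (9) and Jensen's inequality give

$$\sum_{n\ge L}P_n\ge\mu_L\,(1+\mu_{L+1}/\mu_L)^{-L}.$$

Even for $W=0.05$, this is $7\times10^{-8}$ at $L=8$. It is 500 times the Boltzmann value with the same mean.

**Crossover temperature.** At low temperatures, the inner-band rate of KN for $n\to n-1$ equals $4Wn\Phi$. For $W=0.6$ it exceeds the unitarity limit (21) already at $n=1$.

Their conclusion that the heating persists up to about 20 K nevertheless survives, and it now holds for any coupling. On the B-doped substrate ($E_A=22.5$ meV), eq. (22) shows that thermal holes remove less than 2% of the excitation energy at 20 K. They cannot halve it below 28 K. On the Ga-doped substrate ($E_A=32.5$ meV), they cannot halve it below 39 K.

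**Size of the crossover.** When $T_{\rm ef}$ falls from 250 K to 63 K, the factor $\exp(-L\hbar\omega/k_{\rm B}T_{\rm ef})$ falls by about nine orders of magnitude for $L=8$. The increased damping in the prefactor restores only about three of them.

In contrast, eq. (16) limits the fall of the flip-flop rate at 50 pA to a factor of 16 for $L=8$, 20 for $L=13$, and 32 for any barrier. For an arbitrary band at weak coupling, eq. (20) gives 68 for $L=8$. The reason is that most flips involve a hole which stays unusually long on the dimer, and cooling between holes cannot prevent such an event. The same limit applies to the cooling by photoexcited carriers which KN proposed.

**Allowed couplings.** For $W=0.6$, eq. (11) gives

$$Y\ge q(1.5)\,{\rm Prob}(u>1.5)=0.6^L\,{\rm erfc}\sqrt{2.5}.$$

At every temperature, $k$ then exceeds $10^5\,{\rm s}^{-1}$ for $L=8$ and $10^4\,{\rm s}^{-1}$ for $L=13$. Imaging one dimer takes about $10^{-2}$ s.$^{6)}$ With this coupling, the model therefore does not recover the asymmetric image at 63 K.

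A crossover requires $k<10^2\,{\rm s}^{-1}<k_0$. For $L=8$, eqs. (12) and (14) then require $2.0\times10^{-8}<Y<3.2\times10^{-7}$. Jensen's inequality in eq. (11) and the elementary bound $q(u)\le4^{-8}(3u)^6$ give

$$\frac{(\frac12)_8\,W^8}{(1+8.5W)^8}\le Y\le1.81\,W^6 .$$

Since $Y$ increases with $W$, a necessary condition is

$$0.047<W<0.09 .$$

This range is not unreasonable. The estimate of KN uses the amplitude of the state $n=1$, whereas the coefficient of $b+b^\dagger$ is the zero-point amplitude. This correction lowers $W$ to 0.2. Sharing the force between the two electrons of the orbital lowers it to about 0.05. These estimates are rough, and they do not establish the heating mechanism over the alternatives.$^{4-6)}$

**Experimental test.** Equation (16) can be tested without knowing $W$ or $L$. For $\tau_0=8$ ns, warming can lower the flip-flop rate by at most a factor of 1.5 at 5 pA. At 300 pA, the bound for $L=8$ is $2\times10^4$. If $\tau_0$ is below 100 ps, the factor at 50 pA is below 1.05, and eq. (14) makes the low-temperature rate nearly linear in the current. A strong crossover at a current with $I_{\rm t}\tau_0/e\lesssim1$ would require physics outside this model.

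**Range of validity.** The results are exact in the coupling, but they concern a harmonic mode with a threshold criterion for the flip. Anharmonicity and the neighbouring dimers are not treated.

The error due to (C) can be read from eq. (4). At $L=8$, the finite frequency lowers $c_L$ by 27%. At weak coupling it raises $k_0/\nu Y$ by less than a factor of 1.4.

Condition (A) is more restrictive. At the barrier, the orbital energy oscillates by about $2\delta\varepsilon\sqrt L$. This is 0.3 eV for $W=0.05$ and 1.1 eV for $W=0.6$, while the half-width of the real $\pi$-band is 0.5 eV. The numbers for $W=0.6$ are thus statements about the constant-width model. For a finite band, we have bounded the flip-flop rate only at weak coupling.

## 4. Conclusion

We have solved the current-driven vibration of the Si(001) dimer to all orders in the electron–vibration coupling, for constant widths and large bias. For a slow vibration, each hole acts as the stepwise ladder run for a random time, and the stationary state is an explicit mixture of thermal states. The effective temperature describes the mean energy but not the flip-flop rate. Cooling can reduce that rate by at most the optimal factor $4^{I_{\rm t}\tau_0/e}$. Within this model, heating can explain the symmetric–asymmetric crossover only if the vibrational lifetime is long and the coupling lies in a narrow range, about ten times weaker than first estimated.

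## References

1) R. A. Wolkow: Phys. Rev. Lett. **68** (1992) 2636.
2) T. Yokoyama and K. Takayanagi: Phys. Rev. B **61** (2000) R5078.
3) Y. Kondo, T. Amakusa, M. Iwatsuki, and H. Tokumoto: Surf. Sci. **453** (2000) L318.
4) M. Ono et al.: Phys. Rev. B **67** (2003) 201306.
5) C. Manzano et al.: Phys. Rev. B **83** (2011) 201302(R).
6) X.-Y. Ren, H.-J. Kim, C.-Y. Niu, Y. Jia, and J.-H. Cho: arXiv:1510.05406.
7) H. Kawai and O. Narikiyo: arXiv:cond-mat/0309210; J. Phys. Soc. Jpn. **73** (2004) 417. Our comparisons refer to the arXiv text. The journal version has an erratum, which we have not seen.
8) S. Gao, M. Persson, and B. I. Lundqvist: Phys. Rev. B **55** (1997) 4825.
9) G. P. Salam, M. Persson, and R. E. Palmer: Phys. Rev. B **49** (1994) 10655.
10) H. Kawai and O. Narikiyo: arXiv:cond-mat/0405543.
11) N. S. Wingreen, K. W. Jacobsen, and J. W. Wilkins: Phys. Rev. Lett. **61** (1988) 1396.
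12) T. Olsen, J. Gavnholt, and J. Schiøtz: arXiv:0810.2630.
13) T. Olsen and J. Schiøtz: arXiv:0911.1858.
14) J. Koch, M. Semmelhack, F. von Oppen, and A. Nitzan: arXiv:cond-mat/0504095.
15) T. Wang, L.-L. Nian, and J.-T. Lü: arXiv:2003.09614.
16) A. Ichiki, Y. Tadokoro, and M. I. Dykman: arXiv:1301.5966.
17) Iu. A. Nosal and A. E. Teretenkov: arXiv:2609.23870.
18) S. A. Gurvitz and Ya. S. Prager: Phys. Rev. B **53** (1996) 15932.
19) J. W. Gadzuk: Phys. Rev. B **44** (1991) 13466.
20) M. Abramowitz and I. A. Stegun: *Handbook of Mathematical Functions*, eqs. 15.1.13 and 15.3.1.
21) D. M. Cifarelli and E. Melilli: Ann. Statist. **28** (2000) 1390; L. F. James, B. Roynette, and M. Yor: Probab. Surveys **5** (2008) 346.
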